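\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sier}{\mathbf{S}}
\newcommand{\dom}{\operatorname{dom}}

\title{\bf Approximate Self-Assembly of Self-Similar Fractals\\with Optimal Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many discrete self-similar fractals, including the Sierpinski triangle, do not strictly self-assemble in the Tile Assembly Model. We ask how far an assembly must stray from such a fractal. An approximation has \emph{thickness} $w(n)$ if, at distance $n$ from the origin, it and the fractal lie within $w(n)$ of each other. We show that every connected discrete self-similar fractal has a superset of thickness $O(\log n)$, and hence of the same fractal dimension, that strictly self-assembles. This answers a question of Lutz and Shutters. We also prove a dichotomy. If the continuous version of the fractal has uncountably many cut points, then logarithmic thickness is necessary. In every other case thickness $O(\log\log n)$ suffices. For the Sierpinski triangle the optimal thickness is $\Theta(\log\log n)$. The lower bounds use a planar form of the window movie lemma, which also yields the tight bound on the tile complexity of thin rectangles.
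\end{abstract}

\section{Introduction}

In algorithmic self-assembly, small components build a large structure using only the information that they pass to their neighbors. Winfree's Tile Assembly Model (TAM) \cite{W} describes this process with square tiles that attach one at a time to a growing seed. A set \emph{strictly self-assembles} if tiles come to occupy that set and nothing else. All communication must then take place inside the set itself. Fractals, with their narrow passages at every scale, are the standard test of what this permits.

Lathrop, Lutz, and Summers \cite{LLS} proved that the Sierpinski triangle $\Sier$ does not strictly self-assemble. They assembled a variant with added fibers of logarithmic width, and Patitz and Summers \cite{PS} extended this to a class of ``nice'' fractals. These fibers displace the stages of the fractal. Lutz and Shutters \cite{LS} fibered $\Sier$ \emph{in place}, assembling a superset of $\Sier$ with the same fractal dimension. Their fibers cross the holes of $\Sier$, and so stray from it by a distance proportional to the distance from the origin. They asked whether a large class of fractals can be fibered in place. Kautz and Shutters \cite{KS} gave approximations for a family of generalized Sierpinski carpets. More recently, Becker, Hader, and Patitz \cite{BHP} showed that some self-similar fractals strictly self-assemble exactly, and characterized them by the presence of two disjoint paths across some stage in each direction.

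This paper concerns the fractals that cannot be built exactly. We measure an approximation by its \emph{thickness}, the distance between the assembly and the fractal as a function of the distance $n$ from the origin. The answer depends on the topology of the continuous fractal $K$ that corresponds to the discrete fractal $F$. Recall that a \emph{cut point} of $K$ is a point whose removal disconnects $K$.

Our first main theorem gives lower bounds, for all tile systems at all temperatures. Every approximation of $\Sier$ has thickness $\Omega(\log\log n)$. If $K$ has uncountably many cut points, every approximation of $F$ has thickness $\Omega(\log n)$.

Our second main theorem matches both bounds with supersets of $F$.
\begin{itemize}
\item[(1)] Every connected discrete self-similar fractal can be fibered in place with thickness $O(\log n)$.
\item[(2)] If $K$ has at most countably many cut points, then $F$ can be fibered in place with thickness $O(\log\log n)$.
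\end{itemize}
Part (1) answers the question of \cite{LS} for all connected fractals. It also covers the ``H'' fractal, for which Patitz and Summers asked for any dimension-preserving fibering \cite[Open Problem 3.3]{PS2}. Part (2) shows that the logarithmic fibers used for $\Sier$ are exponentially thicker than necessary. Together the theorems show that no fractal has an optimal thickness strictly between $\log\log n$ and $\log n$.

A fiber of thickness $\log\log n$ can hold the number of a stage, but it cannot hold a position. The recursion that builds the fractal therefore has a stack that fits nowhere. We spread the stack over the fractal. Each block must carry two parcels from its entrance to its exit. It sends them along two disjoint routes, so that each sub-block carries just one of them and has room for a new parcel holding the state of the block. The routes are forced together only near cut points. When there are countably many of these, positions near them have short descriptions.

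The lower bounds refine the window movie lemma of Meunier et al.\ \cite{MPS}. That lemma records the order in which $r$ glues appear along a cut, which costs a factor $r!$. We record only the dependencies among the glues, and count these with a theorem of Bonamy et al.\ \cite{BKN} on planar digraphs. Furcy, Summers, and Wendlandt \cite{FSW} had removed the factorial at temperature 1 by a Catalan argument. As a by-product we improve the bound $\Omega(N^{1/k}/k)$ of Aggarwal et al.\ \cite{ACG} for $k\times N$ rectangles to $\Omega(N^{1/k})$ at every temperature.

\section{Preliminaries}

\subsection{Notation and Terminology}

Distances are taken in the maximum norm. For $A\subseteq\Z^2$, we write $N_w(A)$ for the set of lattice points within distance $w$ of $A$.

A relation on words is \emph{regular} if a finite automaton recognizes it when the words are padded to a common length and read in parallel. Relations defined from regular relations by first-order formulas are regular. A function is regular if its graph is. A language is \emph{sparse} if its number of words of length $m$ is bounded by a polynomial in $m$. We use the following fact \cite{SYZS}. A sparse regular language is a finite union of sets $u_0v_1^*u_1\cdots v_d^*u_d$, and a regular language that is not sparse contains a set $x\{u,v\}^*y$ with $u\ne v$ and $|u|=|v|$.

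\subsection{The Tile Assembly Model}

A tile assembly system (TAS) consists of a finite set $T$ of tile types, a seed tile at the origin, and a temperature $\tau$. Each side of a tile has a glue with a nonnegative integer strength. Abutting sides with equal glues of positive strength form a bond. A tile may attach at a vacant location if it forms bonds of total strength at least $\tau$. An assembly is \emph{producible} if it arises from the seed by a finite or infinite sequence of attachments, and \emph{terminal} if it is producible and no tile can attach to it. Every producible assembly extends to a terminal one. A TAS is \emph{directed} if it has exactly one terminal assembly. See \cite{LS} for further details.

Let $w:\N\to\Z^+$ be nondecreasing, with $w(n)=o(n)$. A TAS \emph{approximates $F$ with thickness $w$} if, for every terminal assembly $\alpha$, each point $\vec x$ of either of the sets $F$ and $\dom\alpha$ is within $w(\|\vec x\|)$ of the other set. It \emph{fibers $F$ in place} with thickness $w$ if, in addition, it is directed, has temperature 2, and satisfies $F\subseteq\dom\alpha$.

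\subsection{Discrete Self-Similar Fractals}

Fix $c\ge2$ and a \emph{generator} $G\subseteq\{0,\dots,c-1\}^2$ containing $(0,0)$. We regard $G$ as an alphabet and identify a word $g_1\cdots g_j$ with the point $\sum_i c^{j-i}g_i$. These points are the \emph{cells} of the \emph{stage} $F_j$. The fractal is $F=\bigcup_jF_j$. The Sierpinski triangle $\Sier$ has $c=2$ and $G=\{(0,0),(1,0),(0,1)\}$. It consists of the pairs in $\N^2$ with no common 1 bit.

Throughout, $F$ is a \emph{connected fractal}: every stage is connected in the grid graph, and $G$ is neither the whole square nor contained in an axis. The last two conditions exclude only a quadrant, a ray, and a point. Since $F_2$ is connected, $G$ contains letters
\[
g_W=(0,r),\qquad g_E=(c-1,r),\qquad g_S=(r',0),\qquad g_N=(r',c-1)
\]
for some $r$ and $r'$, which we fix.

A \emph{block of level $\ell$} is a set $c^\ell\vec m+F_\ell$ with $\vec m\in F$. A word $u$ with $|u|\le j$ names the block of all cells of $F_j$ with prefix $u$. Its \emph{depth} is $|u|$, and its \emph{children} are the blocks $ug$. For a direction $d\in\{N,E,S,W\}$, \emph{terminal} $d$ of a block of level $\ell$ is its cell $g_d^\ell$. \emph{Port} $d$ is the side of this cell that faces direction $d$.

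Fix a spanning tree $Y_1$ of the grid graph on $G$. Obtain a spanning tree $Y_j$ of $F_j$ by putting $Y_{j-1}$ in each child and joining facing ports along the edges of $Y_1$. Then $Y_j$ induces a tree on every block, and its edges leave blocks only through ports. The relation ``$y$ is on the $Y_j$-path from $x$ to $z$'' is regular. Indeed, an automaton can keep track of how the path starts or enters, and ends or leaves, the current block of $y$.

\subsection{Cut Points}

The continuous fractal $K\subseteq[0,1]^2$ consists of the points $\sum_{i\ge1}c^{-i}g_i$. The sequence $g_1g_2\cdots$ is an \emph{address} of this point, and a point has at most four addresses. Let $K_u$ be the set of points having an address with prefix $u$. Two blocks \emph{touch} if the corresponding copies of $K$ meet. The \emph{Hata graph} $H_m$ is the graph of touching blocks of depth $m$. It is connected, and $K$ is connected and locally connected \cite{H}. Hata graphs were used to detect cut points in \cite{DLR,RWX}.

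Touching blocks have touching children, so every path in $H_m$ can be refined to a path in $H_{m+1}$ that uses only children of its blocks. There is also a $\delta\in(0,1]$ such that two integer translates of $K$ either meet or are at distance at least $\delta$. Hence blocks of level $\ell$ that do not touch are at distance at least $\delta c^\ell-2$.

Let $\pi$ and $\rho$ be ultimately periodic addresses. In $H_m$ we write $\pi$ and $\rho$ for their prefixes of length $m$. Let $\Sigma(\pi,\rho)$ be the set of words $u$ that lie on every path from $\pi$ to $\rho$ in $H_{|u|}$.

\begin{lemma}\label{lem:reg}
$\Sigma(\pi,\rho)$ is regular and closed under prefixes.
\end{lemma}
\begin{proof}
A path that avoids $u$ refines to a path that avoids every child of $u$. This gives closure under prefixes.

Let the state of $u$ record the relative positions of the blocks touching $u$, their distribution among the components of $H_{|u|}-u$, and for each of $\pi,\rho$ its phase and its component (or that it equals $u$). The components of $H_{|u|+1}$ without the children of $u$ correspond to those of $H_{|u|}-u$. The children of $u$ are joined to these components, and to each other, in a way that depends only on relative positions. So the state of $u$ and the letter $g$ determine the state of $ug$. The state also determines membership in $\Sigma(\pi,\rho)$.
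\end{proof}

\begin{lemma}\label{lem:cut}
$K$ has uncountably many cut points if and only if some $\Sigma(\pi,\rho)$ is not sparse.
\end{lemma}
\begin{proof}
If $\Sigma(\pi,\rho)$ is not sparse, it contains a set $x\{u,v\}^*$ with $u\neq v$ and $|u|=|v|$. Consider a point with an address in $x\{u,v\}^\omega$, other than the points $\pi$ and $\rho$. If it were not a cut point, some arc in $K$ from $\pi$ to $\rho$ would avoid it. That arc would avoid $K_y$ for a long prefix $y$ of the address. The blocks meeting the arc would then give a path avoiding $y$, which is impossible. So $K$ has uncountably many cut points.

Conversely, suppose that it does. Points with ultimately periodic addresses form a countable dense set, so every cut point separates two of them. We claim that uncountably many cut points have a unique address. Otherwise, uncountably many lie in one set $K_u\cap K_v$, with $u\ne v$ and $|u|=|v|$, and separate the same pair. The points that separate a given pair are linearly ordered, and each separates the earlier ones from the later ones \cite{Wh}. So all but at most two of our points are cut points of $K_u$, and they lie on the boundary of its square. Rescaling gives uncountably many cut points of $K$ on the boundary of $[0,1]^2$. Only countably many points there have more than one address. This proves the claim.

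Thus uncountably many uniquely addressed points separate a single pair $\pi,\rho$. Every prefix of the address of such a point is in $\Sigma(\pi,\rho)$, because a path avoiding that prefix gives a connected set avoiding the point. A sparse regular language contains all prefixes of only countably many infinite words, so $\Sigma(\pi,\rho)$ is not sparse.
\end{proof}

For example, the continuous Sierpinski triangle has no cut points. Its analogue with $c=3$ and $G=\{(0,0),(1,0),(2,0),(0,1),(0,2)\}$ has uncountably many, since $\Sigma(g_W^\omega,g_E^\omega)$ contains $\{(1,0),(2,0)\}^*$.

\section{Limitations on Approximating Fractals}\label{sec:lower}

In this section we prove the first main theorem. We begin with the planar window argument.

Fix a finite assembly sequence with result $\alpha$. Its \emph{dependency graph} has an arc along each bond of $\alpha$, directed from the earlier tile to the later one. Let $U$ be a set of tiles of $\alpha$ that excludes the seed. A \emph{crossing arc} is an arc with exactly one end in $U$. The \emph{signature} of $U$ consists of
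\begin{itemize}
\item[(1)] the crossing arcs, each with its position, direction, glue, and end in $U$, and
\item[(2)] the pairs $(e,e')$ of crossing arcs such that some directed path enters $U$ by $e$, stays in $U$, and leaves by $e'$.
\end{itemize}

\begin{lemma}\label{lem:splice}
Suppose that the signature of $U$ in $\alpha$, translated by $\vec v$, is the signature of $V$ in $\beta$. Then the tiles of $\beta$ outside $V$ and the tiles of $U+\vec v$ can be listed, starting with the seed, so that every other tile has bonds of total strength at least $\tau$ to earlier tiles. Every initial segment of the list in which no location is repeated is producible.
\end{lemma}
\begin{proof}
Join the two parts of the dependency graphs along their common crossing arcs. Each tile keeps all of its incoming arcs. A directed cycle would have to visit both parts. By (2), each of its passages through $U+\vec v$ could be replaced by a passage through $V$. This would give a directed cycle in the dependency graph of $\beta$, which has none. So we may take a topological order.
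\end{proof}

\begin{theorem}[Bonamy et al.\ \cite{BKN}]\label{thm:BKN}
Fix $r$ points on the boundary of a closed disc. The digraphs drawn without crossings in the disc, with these points among their vertices, induce at most $2^{O(r)}$ different reachability relations on the points.
\end{theorem}

\begin{corollary}\label{cor:count}
There is an absolute constant $C$ with the following property. Fix $r$ grid edges and a cyclic order on them. Consider sets $U$ whose dependency graph lies in a closed disc of the sphere, and whose crossing arcs are among these edges and cross the boundary of the disc in this order. Such sets have at most $(C|T|)^r$ signatures.
\end{corollary}
\begin{proof}
There are $O(|T|)$ possibilities for each edge in (1). Theorem \ref{thm:BKN} bounds the possibilities for (2).
\end{proof}

When $U$ and $V$ consist of all tiles beyond two vertical lines, no location is repeated in Lemma \ref{lem:splice}, and the whole list is producible. The following consequence matches the upper bound $O(N^{1/k}+k)$ of \cite{ACG} whenever $k=O(N^{1/k})$.

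\begin{corollary}
If a $k\times N$ rectangle strictly self-assembles, at any temperature, then $|T|=\Omega(N^{1/k})$.
\end{corollary}
\begin{proof}
At least $(N-1)/2$ of the lines between columns lie on one side of the seed. If two of them had the same signature up to translation, we could attach the longer part at the farther line and leave the rectangle. So $(C|T|)^k\ge(N-1)/2$.
\end{proof}

We turn to the Sierpinski triangle. The idea is to examine the first tile that leaves the neighborhood of the two axes.

\begin{theorem}\label{thm:sier}
If a TAS approximates $\Sier$ with thickness $w$, then $w(n)=\Omega(\log\log n)$.
\end{theorem}
\begin{proof}
Let $k$ be large, $n=2^k$, $w=w(n)$, and $M=\lceil(C|T|)^{5w+1}\rceil$. It suffices to show that $M\ge k/20$. Suppose not. Then $w=O(\log k)$.

Let $i\in[k/4,k/2]$ be even, and put $a=2^i$. Call a location \emph{high} if both of its coordinates are at least $3a/4$. Let $\alpha_i$ be a producible assembly with a high tile and as few tiles as possible. Only the last tile placed is high, and one of its coordinates equals $3a/4$. After reflecting the TAS if necessary, this is the second coordinate for more than $k/20$ values of $i$. We consider only these values. For them, every tile $(x,y)$ of $\alpha_i$ with $x\ge3a/4$ has $y\le3a/4$.

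For $1\le m\le2M+1$, let \emph{cut $m$} be the line $x=ma-2w-\frac12$. A tile next to this line has $y\le3a/4$, and it has $y\ge-n$ because the thickness is $o(n)$. So it is within $w$ of a point $(x',y')\in\Sier$ with $ma-3w-1\le x'<ma$ and $y'<a$. Since $x'$ and $y'$ have no common 1 bit, $y'\le3w$. Thus the tile has $-w\le y\le4w$. By Corollary \ref{cor:count}, the parts to the right of these cuts have at most $M$ signatures up to translation, even as $i$ varies.

No tile of $\alpha_i$ lies beyond cut $2M+1$. Otherwise three cuts would have the same signature, and one of the two nonempty slabs between them would not contain the high tile. Deleting that slab by Lemma \ref{lem:splice} would give a smaller producible assembly with a high tile.

So all tiles to the right of cut 1 have norm at most $n$. The high tile is among them, since a point $(x',y')\in\Sier$ with $|y'-3a/4|\le w$ has $x'\le a/4+w$ or $x'\ge a$. By connectedness, the part to the right of cut 1 has tiles at every height from $4w$ to $3a/4$.

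Two of our values $i<i'$ have the same signature at cut 1. Put $a=2^i$ and $a'=2^{i'}\ge4a$. The right part of $\alpha_{i'}$ has a tile $(x,3a/2)$. Splicing that part into $\alpha_i$ produces a tile at $(x-a'+a,3a/2)$. Both locations must be within $w$ of $\Sier$. But a point $(x',y')\in\Sier$ with $|y'-3a/2|\le w$ has $x'\bmod 2a\le a/2+w$. So $x$ and $x-a'+a$ both lie in $[-w,a/2+2w]$ modulo $2a$. This interval is shorter than $a$, while the two numbers differ by $a$ modulo $2a$, a contradiction.
\end{proof}

For the logarithmic bound we need two geometric lemmas. The first says that a large block cannot be shifted slightly and remain near $F$.

\begin{lemma}\label{lem:rigid}
Let $\vec v\in\Z^2$ be nonzero, and let $B$ be a block of side at least $8c^2\|\vec v\|$. If $B+\vec v\subseteq N_w(F)$, then $\|\vec v\|\le8c^2w$.
\end{lemma}
\begin{proof}
Choose $h$ with $8\|\vec v\|\le c^{h-1}<8c\|\vec v\|$, and let $P=F_h+c^h\Z^2$. Then $F\subseteq P$, and $B$ contains a block of level $h$. By periodicity $P+\vec v\subseteq N_w(P)$, so $P+m\vec v\subseteq N_{mw}(P)$ for all $m\in\N$.

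Since $G$ is not the whole square, $P$ misses a square of side $c^{h-1}$. Its center $\vec z$ is at distance at least $4\|\vec v\|$ from $P$. The eight surrounding translates of $F_h$ contain a closed path around $\vec z$. The ray from $\vec z$ in direction $-\vec v$ meets this path within distance $2c^h$. So there are $\vec x\in P$ and an integer $0\le m\le16c^2$ with $\|\vec x+m\vec v-\vec z\|\le2\|\vec v\|$. Hence $4\|\vec v\|\le2\|\vec v\|+16c^2w$.
\end{proof}

The second lemma finds many ways of cutting off one fixed block. In it we view $F$, scaled down by a power of $c$, as the union of the sets $K+\vec m$ for $\vec m\in F$. Words name blocks inside one chosen set $K+\vec m$.

\begin{lemma}\label{lem:windows}
Suppose that $K$ has uncountably many cut points. There are $\vec m\in F$, distinct words $u,v$ of equal length, and words $y_1,y_2,y_3$ of equal length with disjoint closed squares, such that the following holds for all $z\in\{u,v\}^*$. Take the graph of all touching blocks of depth $|y_1z|$ in all the sets $K+\vec m'$, $\vec m'\in F$, and delete $y_1z$ and $y_3z$.
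\begin{itemize}
\item[(1)] The component $M_z$ containing $y_2$ lies in $K+\vec m$, and is bounded away from the origin independently of $z$.
\item[(2)] Some curve joins the two deleted blocks and, outside them, keeps distance at least $\delta c^{-|y_1z|}$ from $M_z$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cut}, some $\Sigma(\pi,\rho)$ contains a set $x\{u,v\}^*$. Choose a point $\vec z_0$ with an address in $x\{u,v\}^\omega$ that is not $\pi$, $\rho$, or a corner of $[0,1]^2$.

If $\vec z_0$ is on a side of the square, with outward unit vector $\vec e$, choose $\vec m\in F$ with $\vec m+\vec e\notin F$. For $W$ and $S$ the origin will do. For $E$, note that $G$ meets every row, so if $F$ were closed under steps to the east then $G$ would be the whole square. The case $N$ is symmetric. If $\vec z_0$ is not on a side, take $\vec m=\vec0$. Let $O$ be a square of radius $\eta$ centered at the copy of $\vec z_0$ in $K+\vec m$. Take $\eta$ so small that $O$ meets no other set $K+\vec m'$ and contains neither $\pi$, $\rho$, nor a lattice point.

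Lengthen $x$ along the address of $\vec z_0$, by factors $u$ and $v$, until $c^{-|x|}<\eta/10$. Call a block of depth $|x|$ \emph{outer} if it is not contained in the concentric square of radius $\eta/2$. Choose $r$ with $2^r$ greater than the number of outer blocks. Fix a simple path from $\pi$ to $\rho$ at depth $|x|+r|u|$, and a shortest path to it from each outer block. Some word $xy$, with $y\in\{u,v\}^r$, is not the end of any of these shortest paths. Then every outer block is joined to $\pi$ or $\rho$ by a path avoiding $xy$.

Among the 32 words in $xy\{u,v\}^5$, choose three with disjoint closed squares. Name them $y_1,y_2,y_3$ in their order along a simple path $P$ from $\pi$ to $\rho$. For now, let $M_z$ be the component of $y_2$ within $K+\vec m$ alone. If $M_z$ contained $\rho$, we could follow a refinement of $P$ from $\pi$ to $y_2$ and continue in $M_z$ to $\rho$. This would avoid $y_3z\in\Sigma(\pi,\rho)$, which is impossible. Likewise $M_z$ does not contain $\pi$. So $M_z$ meets no outer block, and lies within $\eta/2$ of the center of $O$. It is therefore also a component of the larger graph, and (1) follows.

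For (2), refine $P$ and follow it from $\pi$ until it first reaches $y_1z$. The blocks before $y_1z$ are in the component of $\pi$, so they do not touch $M_z$. They contain a curve from $\pi$ to $y_1z$. In the same way we get a curve from $\rho$ to $y_3z$. Join $\pi$ to $\rho$ outside $O$.
\end{proof}

\begin{theorem}\label{thm:log}
Suppose that $K$ has uncountably many cut points. If a TAS approximates $F$ with thickness $w$, then $w(n)=\Omega(\log n)$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:windows} in the block $c^k\vec m+F_k$, for large $k$. Put $n=(\|\vec m\|+2)c^k$ and $w=w(n)$. We must show that $w=\Omega(k)$, so we may assume $w\le k$. All locations considered below have norm at most $n$.

Fix $r_0$ with $c^{r_0|u|}\ge8c^2$, and let $z$ range over $u^{r_0}\{u,v\}^r$. Let $\ell$ be the level of the blocks $y_1z$. Choose $r$ as large as possible subject to $c^\ell\ge20c^2w/\delta$. Then $c^\ell=O(w)$ and $r=\Omega(k)$.

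Let $Q_z$ be the union of the squares of $y_1z$ and $y_3z$, each enlarged by $w+1$. Regard $M_z$ as a subset of $F$, and let $\Omega_z=N_w(M_z)\setminus Q_z$. This set contains $N_w(y_2)$ and not the origin. Since blocks that do not touch are far apart,
\begin{equation}\label{eq:closed}
\text{every point of $N_w(F)$ adjacent to $\Omega_z$ lies in $\Omega_z\cup Q_z$.}
\end{equation}
Take a finite assembly sequence whose result $\alpha$ agrees with a terminal assembly on all the sets $\Omega_z$. Let $U_z$ be the set of its tiles in $\Omega_z$.

By \eqref{eq:closed}, the crossing arcs of $U_z$ are among the $O(w)$ edges that cross the boundary of $Q_z$. Cut the sphere along the two squares and a simple portion of the curve of Lemma \ref{lem:windows}(2) that joins them. The dependency graph of $U_z$ lies in the resulting disc. There are $O(w^2)$ possible cyclic orders, according to where the curve meets the squares. The sets $Q_z$ are translates of one another. So Corollary \ref{cor:count} allows only $2^{O(w)}$ signatures relative to $Q_z$. We show that all $2^r$ signatures are distinct, which completes the proof.

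Suppose that $z\ne z'$ have the same signature, with $Q_{z'}=Q_z+\vec v$. Apply Lemma \ref{lem:splice} to put $U_z+\vec v$ in place of $U_{z'}$. We claim that $U_z+\vec v\subseteq\Omega_{z'}$. If not, consider the first tile of $U_z+\vec v$ in the list that is outside $\Omega_{z'}$. The tiles before it have distinct locations, so they form a producible assembly. The tile is not the head of a crossing arc, since those heads lie in $\Omega_{z'}$. So it is adjacent to an earlier tile in $\Omega_{z'}$. It is not in $Q_{z'}$, so by \eqref{eq:closed} it is outside $N_w(F)$. Its location is therefore vacant, and attaching it violates the thickness bound. This proves the claim.

Every point of the block $y_2$ is within $w$ of a tile of $U_z$. Hence $y_2+\vec v\subseteq N_{2w}(F)$. By the choice of $r_0$, Lemma \ref{lem:rigid} applies and gives $\|\vec v\|\le16c^2w$. But $\|\vec v\|\ge c^\ell\ge20c^2w$, a contradiction.
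\end{proof}

\section{Message Networks}\label{sec:networks}

In this section we reduce the design of tiles to the design of messages. Square blocks of tiles that exchange words appear in Soloveichik and Winfree \cite{SW}, and circuits drawn on fractals appear in \cite{BHP}. Here the squares must also grow with the distance from the origin.

A \emph{network} on $F_j$ with entry port $p$ is an acyclic digraph on the cells with the following properties. Each arc joins cells that share a side or a corner, and no two diagonal arcs cross. Terminal $p$ has no incoming arc, and every other cell has one or two.

Let $\lambda(j)$ be a constant plus the length of the numeral for $j$, either always in unary or always in binary. A \emph{scheme of width $\lambda$} gives a network for each $j$, each $g\in G\setminus\{(0,0)\}$, and each entry port $p$. It places a message on every arc, and an \emph{entry message} on port $p$. Messages are words of length at most $\lambda(j)$ over a fixed alphabet. We require the following.
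\begin{itemize}
\item[(1)] Each message into a cell determines the directions of all arcs at that cell, and the corners of that cell through which diagonal arcs pass. It also determines which terminals of $F_j$ the cell is and, if it is one, the pair $(j,g)$.
\item[(2)] The messages into a cell together determine the messages out of it.
\item[(3)] The functions in (1) and (2) are regular, and so is the entry message as a function of $(j,g,p)$.
\end{itemize}

\begin{lemma}\label{lem:compile}
If $F$ has a scheme of width $\lambda$, then $F$ can be fibered in place with thickness $O(\lambda(\lceil\log_cn\rceil))$.
\end{lemma}
\begin{proof}
\emph{Rings.} Call $F_{k+1}\setminus F_k$ \emph{ring $k$}. It consists of the blocks $c^kg+F_k$ for $g\ne(0,0)$. We cover ring $k$ with aligned squares of side $c^m$, where $m$ depends on $k$. Each block then looks like $F_j$ with $j=k-m$, and we call the squares its cells.

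Root $Y_1$ at $(0,0)$. Each block receives its entry message from its parent in $Y_1$, through the facing ports. If that parent is $F_k$, the port is $d\in\{N,E\}$, and it belongs to block $g_d$ of ring $k-1$. By (1), every terminal knows which blocks it must start.

\emph{Gates.} A gate is a $b\times b$ square of tiles. A side \emph{spells} a word of length $b$ if its glues carry the letters, from left to right or from bottom to top, with the first and last letters marked. Messages are padded with blanks. Every letter also carries finite control information that tells the next gate what to do.

The \emph{basic gate} reads a word on its south side. Row $i$, for $0\le i<b$, begins in column $i$ on a strength-2 glue exposed by the tile below. It spreads in both directions, each tile attaching by cooperation between its row neighbor and the tile below. The row that begins in the last column is the last row. Row $i$ can carry letter $i$ to both of its ends, so the west and east sides can spell the input.

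The first row is a pass from left to right, and the last row is a pass from right to left. Two such passes compute any regular function \cite{EM}. The first records at each position the states that the automaton for the graph can reach with some output. The second chooses the output letters backward from an accepting state. So the north side can spell any regular function of the input. Reflection in the main diagonal and rotation by a half turn give basic gates for the other three input sides.

The \emph{merge gate} reads words on its south and west sides. Every tile attaches by cooperation from the south and west. Columns carry one word, rows carry the other, and a marker moving along the diagonal pairs their letters. The north side spells the pair.

\emph{Cells.} Divide each cell into a $c^s\times c^s$ array of gates, for a large constant $s$, so that $b=c^{m-s}$. Arcs become wires of gates. An arc between side neighbors crosses at a fixed position near the middle of the side. A diagonal arc passes through a corner gate of the square horizontally adjacent to its tail. If that square is a cell, it leaves this gate free, as (1) allows. If it is not, we add the gate.

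A single incoming wire branches to all outgoing arcs of the cell. Two incoming wires divide the cell into two sides. Each of them forks, one pair of branches is merged on each side, and the merged wire branches to the outgoing arcs on that side. We bend wires so that merges receive their inputs from the south and west. Each outgoing wire passes straight through a gate that computes its message and the layout of the receiving cell. All remaining gates, except the corner gates left free, are attached to the wires as a forest carrying blanks. There are finitely many layouts, so one value of $s$ suffices.

\emph{Changing scale.} We maintain $\lambda(j)\le b$. A terminal that starts a block of the next ring tests whether $\lambda(j+1)\le b$, which is a regular test. If so, the next ring uses $m$ and $j+1$. Otherwise it uses $m+1$ and $j$.

In the second case a word of length $b$ arrives, at a fixed position, at a cell whose gates have side $cb$. We replace the gate that it meets by a $c\times c$ array of small basic gates, linked by a spanning tree. One side of this array spells the message followed by blanks. The next gate reads this as one word, waiting for each letter because its first row is cooperative. Thus $b=O(\lambda(k))$ in ring $k$. A finite initial stage, with the first entry messages, is hard-coded from the seed.

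\emph{Correctness.} Label glues with their direction, so that an output glue binds only to an input glue, and give all unused sides strength 0. Every tile other than the seed has input sides of total strength exactly 2, and its input glues determine its type. By induction on attachments, no producible assembly exposes an input glue, and tiles attach only at intended locations with the intended types. The dependencies are acyclic, and each tile depends on finitely many others. So every terminal assembly contains every intended tile, and the TAS is directed.

All cells are filled, so the assembly contains $F$. Each of its tiles in ring $k$ has norm at least $c^k$ and is within $2c^m=O(\lambda(k))$ of $F$.
\end{proof}

\section{Fibering Fractals in Place}\label{sec:upper}

In this section we prove the second main theorem. Its first part now follows quickly, because a message of length $j$ can hold an entire address.

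\begin{theorem}\label{thm:all}
Every connected fractal can be fibered in place with thickness $O(\log n)$.
\end{theorem}
\begin{proof}
Orient $Y_j$ away from terminal $p$. Let each message consist of $g$, $p$, and the address of the receiving cell. Paths in $Y_j$ and adjacency of addresses are regular, so this is a scheme of width $j+O(1)$. Apply Lemma \ref{lem:compile}.
\end{proof}

The assembled set $X$ satisfies $|X\cap[-n,n]^2|=O(\log^2n)\,|F\cap[0,2n]^2|$. Hence $X$ and $F$ have the same zeta-dimension, defined as $\limsup_n\log|X\cap[-n,n]^2|/\log n$.

For the second part, assume that $K$ has at most countably many cut points. We construct a scheme of width $\log_2j+O(1)$. First we find two routes through a block. We then divide the block into polynomially many parts that respect the routes, and finally define the messages by recursion on the parts.

\subsection{Two Routes}

Fix ports $p$ and $q$, possibly equal. By Lemmas \ref{lem:reg} and \ref{lem:cut}, $\Sigma=\Sigma(g_p^\omega,g_q^\omega)$ is sparse, regular, and closed under prefixes. A \emph{neck} of $F_j$ is a word of length $j$ in $\Sigma$. The \emph{pieces} of $F_j$ are the necks and the minimal words outside $\Sigma$ of length at most $j$. They partition $F_j$, and their number is polynomial in $j$.

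Two pieces are \emph{adjacent} if they touch, with one exception. When the copies of $K$ of four pieces have a common point, the two diagonal pairs are not adjacent. Every neck lies on every path of pieces from terminal $p$ to terminal $q$. So all simple paths between these terminals meet the necks in the same order.

\begin{lemma}\label{lem:routes}
For each $j$ there are two simple paths of pieces from terminal $p$ to terminal $q$ that share only necks. They can be chosen so that the relation ``piece $A$ immediately precedes piece $B$ on path $i$ in $F_j$'' is regular.
\end{lemma}
\begin{proof}
Let $u$ be a piece that is not a neck. Some path in $H_{|u|}$ avoids $u$. Refining it gives a path of touching pieces that avoids $u$. A step along an excluded diagonal can be replaced by two steps, through one of the other two pieces that is not $u$. So no single piece other than a neck separates the terminals, and Menger's theorem gives the two paths.

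To make the choice regular, call a component of the subgraph of $H_m$ induced by $\Sigma$ a \emph{cluster} of depth $m$. Clusters have bounded size. Indeed, since $\Sigma$ is sparse and regular, there is a polynomial $f$ such that every word has at most $f(r)$ extensions in $\Sigma$ by $r$ letters. A connected set of $c^r$ blocks of depth $m\ge r$ lies in at most four blocks of depth $m-r$. If it belongs to a cluster, then $c^r\le4f(r)$, which fails for a large fixed $r$.

The \emph{rim} of a cluster is the set of pieces outside it that touch it. Each of them contains a block of depth $m$ touching the cluster, so the rim has bounded size too. The \emph{type} of a cluster records, up to translation, its blocks with their states from Lemma \ref{lem:reg}, the blocks of depth $m$ that touch it, and which of those lie in the same piece. There are finitely many types. A type determines the \emph{new pieces}, namely the children of its blocks that are outside $\Sigma$. It also determines the adjacencies of the new pieces, and the child clusters with their types. So the type and the remaining depth $h=j-m$ determine the pieces inside the cluster and their adjacencies to each other and to the rim.

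The \emph{trace} of a pair of paths on a cluster lists, for each path and in order, its maximal subpaths inside the cluster. Each subpath is described only by the rim pieces before and after it, or by the fact that it starts or ends the path. There are finitely many traces. Say that a trace is \emph{realized} by a system of subpaths having these descriptions, in which the subpaths of each path are disjoint and the two paths share only necks. One realization can be substituted for another.

Let $Z_h$ be the set of pairs (type, trace) that are realizable with remaining depth $h$. A realization at depth $h+1$ consists of a routing through the new pieces and child clusters, together with a realization of a pair in $Z_h$ for each child cluster. There are finitely many routings. Hence $Z_{h+1}$ is a function of $Z_h$. For each possible set $Z_h$ and each pair in $Z_{h+1}$, fix one routing that works. For each pair in $Z_0$, fix one realization. Applying these choices from the root cluster downward selects two paths for every $j$.

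An automaton reading two padded addresses can guess and verify the sequence $Z_j,\dots,Z_0$. It follows the cluster of the address that stays in $\Sigma$ longer, keeping its type and trace. If the two pieces touch, the other address stays in this cluster or on its rim, and the automaton keeps its position there. The last routing or realization encountered shows whether the pieces are consecutive.
\end{proof}

\subsection{The Plan of a Block}

We turn the two paths into a network $D$ on $F_j$, called the \emph{plan} for $(j,p,q)$.
\begin{itemize}
\item[(1)] For consecutive pieces on either path, add an arc between the lexicographically first pair of their cells that share a side. If there is no such pair, use the first pair that share a corner.
\item[(2)] For each piece on neither path, take the edge by which the $Y_j$-path to terminal $p$ leaves it. Add this edge as an arc into the piece.
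\item[(3)] Each piece other than a neck now has one entering arc. Orient $Y_j$ inside the piece away from the head of that arc.
\end{itemize}
The two paths of pieces become directed paths of cells $\Gamma_1$ and $\Gamma_2$, which share only necks. Their union is acyclic because they meet the necks in the same order. The rest of $D$ is a forest directed away from them.

No two diagonal arcs cross. If they did, the rule in (1) would put the four cells in four different pieces. The squares of each diagonal pair would meet only at the common corner. Since each pair touches, all four copies of $K$ would contain that corner, and the pairs would not be adjacent. Thus $D$ is a network.

Let $D_0$ be the subgraph induced by the cells from which a terminal of $F_j$ can be reached. It contains $\Gamma_1$ and $\Gamma_2$. Call the following cells \emph{special}:
\begin{itemize}
\item the necks and the four terminals;
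\item the cells with more than one outgoing arc in $D_0$;
\item the ends of the arcs in (1), and the cells that share a corner with them.
\end{itemize}
The \emph{parts} of the plan are the special cells and the maximal blocks that lie within a piece and contain no special cell. We call the latter \emph{ordinary}.

\begin{lemma}\label{lem:plan}
The number of parts is polynomial in $j$. The parts and their membership in, and arcs of, $D$, $D_0$, $\Gamma_1$, and $\Gamma_2$ are regular. Each ordinary part $B$ has the following properties.
\begin{itemize}
\item[(a)] Exactly one arc enters $B$, and all arcs entering or leaving $B$ pass through its ports.
\item[(b)] If $B$ meets $D_0$, then exactly one arc of $D_0$ leaves $B$.
\item[(c)] $B$ meets at most one of $\Gamma_1$ and $\Gamma_2$. If it meets $\Gamma_i$, then its entering arc and the arc in {\rm(b)} belong to $\Gamma_i$.
\end{itemize}
\end{lemma}
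\begin{proof}
Outside $\Gamma_1\cup\Gamma_2$, the graph $D_0$ is a forest whose leaves are terminals. So at most four cells other than necks branch in $D_0$. The number of special cells is therefore at most a constant times the number of pieces. Every ordinary part is a piece or a child of a block containing a special cell. This gives the polynomial bound.

The pieces, the relation of Lemma \ref{lem:routes}, adjacency of cells, lexicographic order, and paths in $Y_j$ are regular. From these, $D$, $\Gamma_1$, and $\Gamma_2$ are first-order definable. So is $D_0$. Going backward from a terminal, $D$ follows the $Y_j$-path toward terminal $p$ until it enters a piece on one of the two paths. It then follows the $Y_j$-path to the cell where that piece is entered, which lies in $\Gamma_1\cup\Gamma_2$. Hence the special cells and the parts are definable as well.

All arcs at cells of $B$ are edges of $Y_j$, and $B$ spans a subtree of the oriented tree of its piece. This gives (a). A cell of $B$ in $D_0$ is not a terminal and does not branch, so it has exactly one outgoing arc in $D_0$. Thus $D_0$ meets $B$ in a single path starting at its entry. This gives (b). Since $B$ lies in a piece that is not a neck, (c) follows.
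\end{proof}

The \emph{name} of a part consists of $p$, $q$, and its address padded to length $j$. By Lemma \ref{lem:plan}, the names form a sparse regular language, which is a finite union of sets $u_0v_1^*u_1\cdots v_d^*u_d$. The \emph{code} of a name is its lexicographically first description by the index of such a set and $d$ exponents. We write the exponents, which are at most $j$, in binary on parallel tracks.

\begin{lemma}\label{lem:codes}
Every regular relation among names with the same $j$ is a regular relation among their codes. The number $j$ and the level of the part, in binary, are regular functions of the code. The code of terminal $p$ in the plan for $(j,p,q)$ is a regular function of $j$ in binary.
\end{lemma}
\begin{proof}
Mark each letter of each name with the factor $u_i$ or $v_i^*$ from which it comes. The marked tuples in a regular relation form a regular language. The exponents, the length, and the amount of padding are linear functions of the numbers of occurrences of marked letters. By Parikh's theorem \cite{P}, the possible tuples of these numbers form a semilinear set, which is definable in Presburger arithmetic. The choice of the first description is definable there too. Finally, relations definable in Presburger arithmetic are regular in binary \cite{B}.
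\end{proof}

\subsection{The Recursion}

A \emph{tag} is the code of a name or a pair $(j,g)$. A \emph{parcel} is a pair of tags. Either may be blank. A \emph{job} is a tuple
\[
(j,p,q,P_1,P_2,o),
\]
where $P_1$ and $P_2$ are parcels and $o$ is a tag. Its task is to enter a block of level $j$ at port $p$, deliver $o$ to all four terminals, and deliver $P_1$ and $P_2$ to terminal $q$.

We define the network of a job by recursion on $j$, starting from the plan for $(j,p,q)$. An arc into a special cell carries the code of that cell. It also carries $o$ if it is in $D_0$, and $P_i$ if it is in $\Gamma_i$. The entry message consists of the code of terminal $p$ together with $o$, $P_1$, and $P_2$.

Let $B$ be an ordinary part, with code $\nu$, level $j'<j$, and entry port $p'$. We replace the plan inside $B$ by the network of the job
\begin{equation}\label{eq:job}
\bigl(j',\,p',\,q',\,P,\,(\nu,o),\,\nu\bigr).
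\end{equation}
Here $q'$ is the port by which $D_0$ leaves $B$. The parcel $P$ is $P_i$ if $B$ meets $\Gamma_i$, and is blank otherwise. If $B$ misses $D_0$, we take $q'=p'$ and leave $o$ blank. The arc into $B$ carries the entry message of this job.

The point of \eqref{eq:job} is that nothing accumulates. The part $B$ inherits at most one of the two parcels, and its other parcel consists of just two tags. So every message, at every depth of the recursion, consists of at most six tags.

\begin{theorem}\label{thm:loglog}
If $K$ has at most countably many cut points, then $F$ can be fibered in place with thickness $O(\log\log n)$.
\end{theorem}
\begin{proof}
For $(j,g,p)$, use the job with $q=p$, blank parcels, and $o=(j,g)$. We verify that this gives a scheme of width $\log_2j+O(1)$. The theorem then follows from Lemma \ref{lem:compile}. All numbers in the tags are at most $j$, so the width is as claimed.

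Each cell is special in exactly one job, which we call its own. By Lemma \ref{lem:plan}(a), an ordinary part is a tree entered by one arc. Replacing it by a network with the same entry preserves acyclicity, and leaves each cell with at most two incoming arcs. All cells around a diagonal arc are special in the job that contains the arc. So diagonal arcs of different jobs do not cross, and we have a network.

Consider a cell. Every message into it contains its code. This determines its arcs in the plan of its own job, its entry port if it has one, and the diagonal arcs through its corners. The graph $D_0$ contains all arcs leading to any of its cells, and $\Gamma_1,\Gamma_2$ are paths from the entry. So the cell receives every item among $o,P_1,P_2$ that it must pass on. By Lemma \ref{lem:plan}(b) and (c), this includes the items needed to form \eqref{eq:job} when an arc leads to an ordinary part.

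It remains to consider arcs that leave the block $B$ of the cell's own job. These start at terminals of $B$. A terminal lies in $D_0$, so every message into it contains the tag of its job. For the outermost job, this tag is $(j,g)$, as condition (1) of a scheme requires.

Otherwise $B$ is an ordinary part of a parent job, and the tag is its code $\nu$. This determines the arcs of the parent's plan that leave $B$, and the parts to which they lead. No arc of a more distant ancestor leaves $B$, because the terminals of the parent are special in the parent. An arc outside the parent's $D_0$ needs no information other than $\nu$. The one arc in the parent's $D_0$ leaves through port $q'$. Terminal $q'$ lies on both routes of the job \eqref{eq:job}, so it receives both $P$ and $(\nu,o)$. These are exactly the parcel and the tag that the parent's arc needs.

Thus conditions (1) and (2) of a scheme hold. Each outgoing message is obtained by copying tags and applying a bounded number of the functions in Lemmas \ref{lem:plan} and \ref{lem:codes}. So condition (3) holds as well.
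\end{proof}

We conclude by collecting the two main theorems.

\begin{theorem}
Let $F$ be a connected discrete self-similar fractal, with continuous version $K$.
\begin{itemize}
\item[(1)] $F$ has a superset of the same zeta-dimension that strictly self-assembles.
\item[(2)] If $K$ has uncountably many cut points, then the optimal thickness for $F$ is $\Theta(\log n)$.
\item[(3)] If $K$ has at most countably many cut points, then $F$ can be fibered in place with thickness $O(\log\log n)$.
\item[(4)] The optimal thickness for the Sierpinski triangle is $\Theta(\log\log n)$.
\end{itemize}
In {\rm(2)} and {\rm(4)}, the upper bounds are attained by fibering in place, and the lower bounds hold for every TAS.
\end{theorem}
\begin{proof}
Part (1) follows from Theorem \ref{thm:all}, and part (2) from Theorems \ref{thm:log} and \ref{thm:all}. Part (3) is Theorem \ref{thm:loglog}. Part (4) follows from Theorems \ref{thm:sier} and \ref{thm:loglog}, since the continuous Sierpinski triangle has no cut points.
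\end{proof}

\section{Open Questions}

When $K$ has at most countably many cut points, we have proved a matching lower bound only for the Sierpinski triangle. Some fractals in this class self-assemble exactly \cite{BHP}. Does every other one have optimal thickness either $O(1)$ or $\Theta(\log\log n)$? Is the thickness bounded exactly when no finite set disconnects $K$?

The single-exponential count of signatures depends on planarity. If tiles may use two layers, the order in which glues appear can carry more information. Can the Sierpinski triangle then be approximated with thickness $O(\log\log n/\log\log\log n)$?

\end{document}
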